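\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[The support problem for linear recurrences]{The support problem for linear recurrences and sequences of Lucas type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ and $v$ be linear recurrences of algebraic numbers such that, for all large $n$, every prime dividing $u_n$ divides $v_n$. We prove that $u$ divides a power of $v$ in the ring of linear recurrences when $u$ is arbitrary and $v_n$ is $x^n-1$, a Lucas sequence, or any non-degenerate linear divisibility sequence. We deduce that the theorem of B\'ezivin--Peth\H{o}--van der Poorten on divisibility sequences remains true if one only assumes that the prime factors of $u_n$ divide $u_{dn}$ for some fixed $d\geq 2$. The results are unconditional, and the recurrences need not be simple or have a dominant root.
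\end{abstract}

\maketitle

\section{Introduction}

In 1988, Erd\H{o}s asked whether a positive integer $x$ is determined by the sets of prime divisors of the numbers $x^n-1$. The answer is contained in the following theorem of Corrales-Rodrig\'a\~nez and Schoof.

\begin{thm}[Theorem 1 in \cite{CS}]\label{thm:CS}
Let $K$ be a number field and let $x,y\in K^\ast$. Suppose that, for all $n\geq 1$ and all primes $\p$ of $K$ outside a fixed finite set, $\p\mid x^n-1$ implies $\p\mid y^n-1$. Then $y$ is a power of $x$.
\end{thm}

Read as a statement about orders of points, this has been extended to abelian varieties by Larsen \cite{Larsen} and to their products with tori by Perucca \cite{Perucca}. It can also be read as a statement about linear recurrences. By a \emph{linear recurrence} we mean a sequence $u_n=\sum_i P_i(n)\gamma_i^n$ with $\gamma_i\in\Qbar^\ast$ and $P_i\in\Qbar[T]$. These sequences form a ring $\mathcal{R}$ under termwise operations, and the conclusion of Theorem \ref{thm:CS} implies that $x^n-1$ divides $y^n-1$ in $\mathcal{R}$.

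We say that a pair $(u,v)\in\mathcal{R}^2$ has the \emph{support property} if there are a number field $K$ containing all terms of $u$ and $v$ and a finite set $S$ of primes of $K$ such that, for all sufficiently large $n$,
\[
\p\mid u_n\quad\Longrightarrow\quad \p\mid v_n\qquad\text{for every prime }\p\notin S.
\]
This holds if $u$ divides a power of $v$ in $\mathcal{R}$. The \emph{support problem for linear recurrences} asks whether the converse is true.

When multiplicities are taken into account, that is, when $u_n$ divides $v_n$, the corresponding question is answered by van der Poorten's Hadamard quotient theorem \cite{vdP}, later strengthened by Corvaja and Zannier \cite{CZ02}. Much less is known without multiplicities. This version was studied by Barsky, B\'ezivin, and Schinzel \cite{BBS}, whose work we know only at second hand. Corvaja and Noguchi raise it for divisors on tori in the introduction of \cite{CN}, and they deduce from \cite{BBS} a conclusion weaker than the one they obtain with multiplicities.

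In this article, we solve the problem when one of the two sequences is of the kind that Erd\H{o}s considered and the other one is arbitrary. We say that a linear recurrence is \emph{of Lucas type} if it divides in $\mathcal{R}$ a sequence of the form
\begin{equation}\label{eq:lucas}
P(n)\prod_{j=1}^{s}(\beta_j^n-1),
\end{equation}
where $P\in\Qbar[T]\setminus\{0\}$ and $\beta_1,\dots,\beta_s\in\Qbar^\ast$ are not roots of unity. Examples are $x^n\pm1$ for an integer $x\geq2$, the Fibonacci numbers and, by \cite{BPP}, all non-zero non-degenerate linear divisibility sequences.

\begin{thm}[Theorem \ref{thm:support}]\label{thm:support intro}
Let $u$ and $v$ be linear recurrences, at least one of which is of Lucas type. Then $(u,v)$ has the support property if and only if $u$ divides a power of $v$ in $\mathcal{R}$.
\end{thm}

In particular, a linear recurrence has the same prime divisors as $x^n-1$, up to a fixed finite set, if and only if each of the two sequences divides a power of the other.

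The two cases of Theorem \ref{thm:support intro} are of a different nature. If $u$ is of Lucas type, Kummer theory supplies prime divisors of its terms with prescribed properties, as in \cite{CS}. We include this case for completeness and claim no novelty for it. The new case is the one where $v$ is of Lucas type. Here Kummer theory gives no such control over the primes dividing, say, $u_n=2^n+3^n-2$. One might instead compare sizes: by \cite{BCZ,CZ05,Levin}, coprime simple recurrences have greatest common divisor $e^{o(n)}$ outside a fixed finite set of primes. But this leads to a contradiction only if the radical of $u_n$ is known to be exponentially large. The $abc$ conjecture, of which a proof has recently been proposed (see \cite[Theorem 7.1]{abc}), gives such a bound in the presence of a dominant root, for instance if the roots are positive integers. We use no statement of this kind.

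As an application, we consider the classification of linear divisibility sequences, a problem that goes back to Hall \cite{Hall}. B\'ezivin, Peth\H{o}, and van der Poorten \cite{BPP} showed that a non-zero non-degenerate recurrence with $u_n\mid u_{dn}$ for some $d\geq2$ and all $n$ is of Lucas type, and Granville \cite{Granville} classified the linear divisibility sequences of integers. Both works rest on the Hadamard quotient theorem and therefore need the multiplicities. We show that the conclusion of \cite{BPP} holds without them.

\begin{thm}[Theorem \ref{thm:div}]\label{thm:div intro}
Let $u$ be a linear recurrence with only finitely many zero terms and let $d\geq2$ be an integer. If the pair $\big((u_n)_n,(u_{dn})_n\big)$ has the support property, then $u$ is of Lucas type.
\end{thm}

Both theorems come from a converse to an elementary fact. If $\ell$ is prime, then a prime that divides $x^{a\ell}-1$ but not $x^a-1$ is congruent to $1$ modulo $\ell$. The exceptions, namely the prime factors of $x^a-1$, are $o(a)$ in number. In Section \ref{sec:primes}, we show that this behaviour forces the presence of a cyclotomic factor.

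\begin{thm}[Theorem \ref{thm:primes}]\label{thm:primes intro}
Let $K$ be a finite Galois extension of $\Q$ and let $\alpha_1,\dots,\alpha_r\in K^\ast$ be multiplicatively independent. Let $F\in K[X_1^{\pm1},\dots,X_r^{\pm1}]$ have at least two terms and no factor $X_1^{m_1}\cdots X_r^{m_r}-\zeta$ with $(m_1,\dots,m_r)\neq0$ and $\zeta$ a root of unity. Set $u_n=F(\alpha_1^n,\dots,\alpha_r^n)$. For each $a\geq1$, let $\Sigma_a$ be a finite set of primes of $K$, with $|\Sigma_a|=o(a)$.

Then, among the primes $\ell$ that split completely in $K$, those for which $u_{a\ell}$ has a prime divisor $\p\notin\Sigma_a$ with $N(\p)\not\equiv1 \bmod \ell$ have a lower relative density that tends to $1$ as $a\to\infty$.
\end{thm}

As in Euclid's argument and in Elkies's construction of supersingular primes \cite{Elkies}, the prime $\p$ is produced by a congruence, in our case $u_{a\ell}\equiv u_a \bmod \ell$. If there is no such $\p$, then letting $\ell$ tend to some $k\in\Zhat^\ast$ turns the congruence into an exact formula for the norm of $u_a$. This formula involves only the valuations of ``$u_{ak}$'' at the primes in $\Sigma_a$. We cannot bound these valuations individually, but we can bound their averages over $k$, and the averages are too small. For this we combine Liouville's inequality for sums of roots of unity with the g.c.d.\ estimate of Bugeaud--Corvaja--Zannier and Corvaja--Zannier.

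We do not solve the support problem for two arbitrary recurrences. Our method needs a congruence condition on the prime divisors of $v_n$, and it does not apply to $v_n=2^n-3$, for instance.

\section{Preliminaries and Notation}

A prime of a number field $K$ is a maximal ideal $\p$ of its ring of integers $\OO_K$. We write $N(\p)$ for its norm, $\ord_\p$ for its normalized valuation, $K_\p$ for the completion, and $\OO_\p$ for the valuation ring of $K_\p$. For $x\in K$, the notation $\p\mid x$ means $\ord_\p(x)>0$. The valuation $\ord_p$ on $\overline{\Q}_p$ is normalized by $\ord_p(p)=1$. We denote the group of $m$-th roots of unity by $\mu_m$ and the component in $\Z_p$ of $\nu\in\Zhat$ by $\nu_p$. Integrals over compact groups are taken with respect to the Haar probability measure.

\subsection{Linear recurrences}\label{subsec:rec}
A recurrence $\sum_iP_i(n)\gamma_i^n$ is \emph{non-degenerate} if no quotient $\gamma_i/\gamma_j$ with $i\neq j$ is a root of unity. By the Skolem--Mahler--Lech theorem, a non-zero non-degenerate recurrence with complex roots and coefficients has only finitely many zeroes, see \cite[Chapter 2]{EPSW}.

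Suppose that finitely many elements of $\mathcal{R}$ are given. Their roots generate a group of the form $\mu_M\times\langle\alpha_1,\dots,\alpha_r\rangle$ with $\alpha_1,\dots,\alpha_r$ multiplicatively independent. We set
\[
\mathcal{A}=\Qbar[T,X_1^{\pm1},\dots,X_r^{\pm1}],\qquad \alpha^n=(\alpha_1^n,\dots,\alpha_r^n)\quad(n\in\Z),
\]
and we write $X^{\mathbf m}=X_1^{m_1}\cdots X_r^{m_r}$ for $\mathbf m\in\Z^r$. On each residue class modulo $M$, each of the given recurrences equals $F(n,\alpha^n)$ for a unique $F\in\mathcal{A}$. We call this a \emph{normal form}. If $F\neq0$, then $F(n,\alpha^n)$ vanishes for only finitely many $n$. Conversely, the choice of an element of $\mathcal{A}$ for each residue class defines an element of $\mathcal{R}$, because the indicator functions of the residue classes lie in $\mathcal{R}$.

The ring $\mathcal{A}$ is a unique factorization domain. We call an irreducible element \emph{cyclotomic} if it is a unit multiple of $X^{\mathbf m}-\zeta$ with $\mathbf m\in\Z^r$ primitive and $\zeta$ a root of unity.

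\subsection{Diophantine estimates}
We will use three known theorems. The first two are consequences of the subspace theorem.

\begin{thm}[Evertse, van der Poorten--Schlickewei; see {\cite{Ev84} and \cite[Chapter 2]{EPSW}}]\label{thm:growth}
Let $u_n=\sum_{i=1}^tc_i\gamma_i^n$ be non-degenerate, where the $c_i$ and $\gamma_i$ are non-zero complex algebraic numbers. Then $\log|u_n|=n\log\max_i|\gamma_i|+o(n)$ as $n\to\infty$.
\end{thm}

\begin{thm}[Corvaja--Zannier \cite{CZ05}, extending \cite{BCZ}]\label{thm:gcd}
Let $K$ be a number field, let $S$ be a finite set of primes of $K$, and let $\delta,\delta'$ be multiplicatively independent $S$-units. Then, as $n\to\infty$,
\[
\sum_{\p\notin S}\min\{\ord_\p(\delta^n-1),\ord_\p(\delta'^{\,n}-1)\}\log N(\p)=o(n).
\]
\end{thm}

\begin{thm}[Mann \cite{Mann} for rational coefficients; see \cite{Ev99} in general]\label{thm:mann}
Let $c_1,\dots,c_t\in\C^\ast$. There is an integer $w\geq1$ with the following property. If $J\subseteq\{1,\dots,t\}$ and $\omega_i$ $(i\in J)$ are roots of unity such that $\sum_{i\in J}c_i\omega_i=0$ and no non-empty proper subsum vanishes, then $(\omega_i/\omega_j)^w=1$ for all $i,j\in J$.
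\end{thm}

Indeed, by \cite{Ev99}, each of these equations has only finitely many such solutions up to scaling.

\subsection{Mean values of $p$-adic valuations}

\begin{lem}\label{lem:linear}
Let $z\in\overline{\Q}_p$ with $\ord_p(z)\geq0$ and let $a\geq1$ be an integer. Then
\[
\int_{\Z_p^\ast}\ord_p(ax-z)\,dx\leq\ord_p(a)+\frac{p}{(p-1)^2}.
\]
\end{lem}

\begin{proof}
For an integer $j\geq0$, the elements $x\in\Z_p^\ast$ with $\ord_p(ax-z)>\ord_p(a)+j$ lie in a single class modulo $p^{j+1}$. They therefore form a set of measure at most $p^{-j}/(p-1)$. It remains to sum over $j$.
\end{proof}

The next lemma bounds the mean valuation of an exponential sum uniformly in $p$.

\begin{lem}\label{lem:expsum}
Let $t\geq2$, let $p\geq2t$ be prime, and let $\OO$ be the valuation ring of a finite unramified extension of $\Q_p$. Let $b_1,\dots,b_t\in\OO\setminus\{0\}$, let $L_1,\dots,L_t\in p\OO$ be pairwise distinct, and set $f(x)=\sum_ib_i\exp(xL_i)$. Define integers $\lambda,h\geq0$ as follows:
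\begin{enumerate}
\item $\lambda$ is the largest valuation of a non-zero subsum of $b_1+\dots+b_t$;
\item $h$ is the largest positive integer such that $\sum_{i\in I}b_i=0$ for every class $I$ of the equivalence relation $L_i\equiv L_j \bmod p^h$, and $h=0$ if there is no such integer.
\end{enumerate}
Then
\[
\int_{\Z_p^\ast}\ord_pf(x)\,dx\leq\lambda+th(\lambda+1)+\frac{tp}{(p-1)^2}.
\]
\end{lem}

Note that $h$ is finite, since the classes modulo a high power of $p$ are singletons.

\begin{proof}
We have $f(x)=\sum_{j\geq0}s_jx^j/j!$ with $s_j=\sum_ib_iL_i^j$. Set $g=\min_{0\leq j<t}\ord_p(s_j)$, which is finite by Vandermonde's determinant. If $\prod_i(Y-L_i)=Y^t+A_1Y^{t-1}+\dots+A_t$, then $\ord_p(A_i)\geq i$ and $s_j=-\sum_{i=1}^tA_is_{j-i}$ for $j\geq t$. By induction,
\begin{equation}\label{eq:sj}
\ord_p(s_j)\geq g+\max\{0,j-t+1\}\qquad(j\geq0).
\end{equation}
For $j<p$, the number $j!$ is a unit. For $j\geq p$, we have $\ord_p(j!)\leq j/2$ and $j/2-t+1\geq1$. Hence the coefficients of $f$ tend to $0$, their least valuation is $g$, and it is attained only in degrees less than $t$. By the Weierstrass preparation theorem, $\ord_pf(x)=g+\sum_z\ord_p(x-z)$ on $\Z_p$, where $z$ runs over a list of fewer than $t$ integral elements of $\overline{\Q}_p$. In view of Lemma \ref{lem:linear}, it suffices to show that $g\leq\lambda+th(\lambda+1)$.

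By the definition of $h$, there is a class $I$ of the relation $L_i\equiv L_j \bmod p^{h+1}$ with $\sum_{i\in I}b_i\neq0$. Fix $i_0\in I$ and set
\[
\Theta_0(Y)=\prod_{j\notin I}\frac{Y-L_j}{L_{i_0}-L_j},\qquad\Theta=1-(1-\Theta_0)^{\lambda+1}.
\]
Each denominator $L_{i_0}-L_j$ has valuation at most $h$. It follows that $p^{th(\lambda+1)}\Theta\in\OO[Y]$ and that $\Theta_0(L_i)\equiv1 \bmod p$ for $i\in I$. Thus $\Theta(L_i)\equiv1 \bmod p^{\lambda+1}$ for $i\in I$, while $\Theta(L_i)=0$ for $i\notin I$. So $\sum_ib_i\Theta(L_i)$ is congruent to $\sum_{i\in I}b_i$ modulo $p^{\lambda+1}$ and has valuation at most $\lambda$. On the other hand, $p^{th(\lambda+1)}\sum_ib_i\Theta(L_i)$ is an $\OO$-linear combination of the $s_j$, so its valuation is at least $g$ by \eqref{eq:sj}. The lemma follows.
\end{proof}

\subsection{Kummer theory}
The following lemma is standard.

\begin{lem}\label{lem:kummer}
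Let $\alpha\in(\Qbar^\ast)^r$ have multiplicatively independent coordinates, let $\xi\in(\Qbar^\ast)^r$ be a torsion point, and let $n_0,M\geq1$. Then every sufficiently large number field $K$ has infinitely many primes $\p$ such that $\alpha^n\equiv\xi \bmod \p$ for some $n\equiv n_0 \bmod M$.
\end{lem}

\begin{proof}
Choose a torsion point $\eta$ with $\eta^{n_0}=\xi$ and let $K$ contain the coordinates of $\alpha$ and $\eta$. Set $\theta=\alpha\eta^{-1}$ and let $B\geq2$ be a common multiple of $M$ and of the order of $\eta$. The coordinates of $\theta$ are multiplicatively independent, so there is $c>0$ with $[K(\mu_m,\theta^{1/m}):K]\geq c\,\varphi(m)m^r$ for all $m$, see \cite{PS}. Fix a compatible system of $B^i$-th roots of $\theta$ and set $\Z_B=\prod_{p\mid B}\Z_p$. Then the image of $\Gal(\Qbar/K)$ in $\Z_B^r\rtimes\Z_B^\ast$ is open, so it contains $(0,1+B^i)$ for some $i\geq1$.

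By Chebotarev's theorem, there are infinitely many $\p$ such that $N(\p)\equiv1+B^i \bmod B^{i+1}$ and the coordinates of $\theta$ are non-zero $B^i$-th powers modulo $\p$. The order $e$ of $\theta$ modulo such a prime divides $(N(\p)-1)/B^i$ and is thus coprime to $B$. For $n\equiv0 \bmod e$ and $n\equiv n_0 \bmod B$, we get $\alpha^n=\theta^n\eta^n\equiv\xi \bmod \p$.
\end{proof}

\section{Prime divisors that are not $1$ modulo $\ell$}\label{sec:primes}

In this section, $K$ is a finite Galois extension of $\Q$ and $\mathcal{L}$ is the set of rational primes that split completely in $K$. Our goal is the following theorem.

\begin{thm}\label{thm:primes}
Let $\alpha\in(K^\ast)^r$ have multiplicatively independent coordinates, let $F\in K[X_1^{\pm1},\dots,X_r^{\pm1}]$ have at least two terms and no cyclotomic factor, and set $u_n=F(\alpha^n)$. For each $a\geq1$, let $\Sigma_a$ be a finite set of primes of $K$, with $|\Sigma_a|=o(a)$. Let $\mathcal{L}_a$ be the set of $\ell\in\mathcal{L}$ such that $u_{a\ell}$ has a prime divisor $\p\notin\Sigma_a$ with $N(\p)\not\equiv1 \bmod \ell$. Then the lower density of $\mathcal{L}_a$ in $\mathcal{L}$ tends to $1$ as $a\to\infty$.
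\end{thm}

We first fix some notation. Let $X^{\mathbf m_1},\dots,X^{\mathbf m_t}$ be the monomials that occur in $F$, so that $t\geq2$. For a suitable integer $D\geq1$, we have
\[
D^{n+1}u_n=\sum_{i=1}^tc_i\gamma_i^n,\qquad DF=\sum_{i=1}^tc_iX^{\mathbf m_i},\qquad\gamma_i=D\alpha^{\mathbf m_i},
\]
with $c_i,\gamma_i\in\OO_K\setminus\{0\}$. This recurrence is non-degenerate. Let $S$ consist of the primes of $K$ that are ramified over $\Q$, those of residue characteristic less than $2t$, and those at which one of the numbers $D,c_1,\dots,c_t,\alpha_1,\dots,\alpha_r$ is not a unit. Enlarging $\Sigma_a$ only strengthens the conclusion, so we assume that $S\subseteq\Sigma_a$. We may then replace $u_n$ by $D^{n+1}u_n$, and from now on $u_n=\sum_ic_i\gamma_i^n$.

For a prime $\p$ of $K$, set $\rho_\p=\min_i\ord_\p(\gamma_i)$ and choose $\pi_\p\in K$ of valuation $\rho_\p$, with $\pi_\p=1$ if $\rho_\p=0$. A unit of $\OO_\p$ can be raised to any exponent in $\Zhat$, so we may define
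\[
u_\p(\nu)=\sum_{i\,:\,\ord_\p(\gamma_i)=\rho_\p}c_i(\gamma_i/\pi_\p)^\nu,\qquad e_\p(\nu)=\ord_\p u_\p(\nu)\qquad(\nu\in\Zhat).
\]
The function $u_\p:\Zhat\to\OO_\p$ is continuous. Hence $e_\p$ is non-negative, and it is constant near every point where it is finite. For an integer $n\geq1$, we have $u_n/\pi_\p^n\equiv u_\p(n) \bmod \p^n$, and therefore
\begin{equation}\label{eq:valuation}
\ord_\p(u_n)=n\rho_\p+e_\p(n)\qquad\text{if }e_\p(n)<n.
\end{equation}

Set $R=\prod_{\p\in S}N(\p)^{\rho_\p}$, the norm of the ideal generated by the $\gamma_i$. The number
\[
\kappa=\sum_{\sigma:K\hookrightarrow\C}\log\max_i|\sigma(\gamma_i)|-\log R
\]
is $[K:\Q]$ times the Weil height of $(\gamma_1:\dots:\gamma_t)$. It is positive because $\gamma_1/\gamma_2$ is not a root of unity. By Theorem \ref{thm:growth},
\begin{equation}\label{eq:size}
\log|N_{K/\Q}(u_a)|-a\log R=\kappa a+o(a).
\end{equation}

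Let $U\subseteq\Zhat^\ast$ be the image of $\Gal(\Qbar/K)$ under the cyclotomic character. It is an open subgroup. If $p$ is unramified in $K$, then $U$ contains the factor $\Z_p^\ast$ of $\Zhat^\ast$, which is the image of an inertia group at $p$. By Chebotarev's theorem, for every $Q\geq1$ the primes in $\mathcal{L}$ are equidistributed in the image of $U$ in $(\Z/Q\Z)^\ast$. The function that we will study is
\[
E_a(k)=\sum_{\p\in\Sigma_a}e_\p(ak)\log N(\p)\in[0,\infty]\qquad(k\in U).
\]

\subsection{From a congruence to an identity}

\begin{prop}\label{prop:congruence}
Let $a\geq1$ and $k\in U$. Suppose that $E_a(k)<\infty$ and that
\[
|N_{K/\Q}(u_a)|\neq R^a\exp(E_a(k)).
\]
Then there is $Q\geq1$ such that all sufficiently large $\ell\in\mathcal{L}$ with $\ell\equiv k \bmod Q$ belong to $\mathcal{L}_a$.
\end{prop}

\begin{proof}
Set $W=\exp(E_a(k))$, which is a positive integer. Choose $Q$ such that $e_\p(a\nu)=e_\p(ak)$ for all $\p\in\Sigma_a$ and all $\nu\in k+Q\Zhat$. Let $\ell\in\mathcal{L}$ be large with $\ell\equiv k \bmod Q$. By \eqref{eq:valuation},
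\[
\ord_\p(u_{a\ell})=a\ell\rho_\p+e_\p(ak)\qquad(\p\in\Sigma_a).
\]
If $\ell\notin\mathcal{L}_a$, then all other prime divisors of the non-zero algebraic integer $u_{a\ell}$ have norm $1$ modulo $\ell$. It follows that
\[
N_{K/\Q}(u_{a\ell})\equiv\pm R^{a\ell}W\equiv\pm R^aW \mod \ell.
\]
Since $\ell$ splits completely, $x^\ell\equiv x \bmod \ell\OO_K$ for all $x\in\OO_K$. Hence $u_{a\ell}\equiv u_a \bmod \ell\OO_K$, and so $N_{K/\Q}(u_a)\equiv\pm R^aW \bmod \ell$. For $\ell>|N_{K/\Q}(u_a)|+R^aW$, this congruence is an equality, which contradicts the hypothesis.
\end{proof}

\subsection{The mean value of $E_a$}
We treat the primes in $S$ and those outside $S$ separately.

\begin{lem}\label{lem:bad}
For $\p\in S$, we have $\int_Ue_\p(ak)\,dk=O(\log(2a))$.
\end{lem}

\begin{proof}
Let $p$ be the residue characteristic of $\p$ and write $u_\p(\nu)=\sum_{i\in I}c_i\delta_i^\nu$ with units $\delta_i=\gamma_i/\pi_\p$. Choose $Q\geq1$ with $\delta_i^Q\equiv1 \bmod p^2$ for all $i\in I$. For $0\leq j<Q$ and $y\in\Zhat$, we have $u_\p(j+Qy)=f_j(y_p)$, where
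\[
f_j(x)=\sum_{i\in I}c_i\delta_i^j\exp\big(x\log(\delta_i^Q)\big).
\]
This power series converges on the closed unit disc, and it is non-zero because the $\delta_i^Q$ are pairwise distinct. Applying the Weierstrass preparation theorem to $f_0,\dots,f_{Q-1}$, we obtain a constant $C$ and a finite list of integral elements $z\in\overline{\Q}_p$ such that
\[
\ord_pu_\p(\nu)\leq C+\sum_z\ord_p(\nu_p-z)\qquad(\nu\in\Zhat).
\]
The mean of a non-negative function over $U$ is at most $[\Zhat^\ast:U]$ times its mean over $\Zhat^\ast$. We conclude by Lemma \ref{lem:linear}.
\end{proof}

Let $w$ be the integer that Theorem \ref{thm:mann} attaches to $c_1,\dots,c_t$. Let $\Delta$ be the finite, possibly empty, set of multiplicatively independent pairs $(\delta,\delta')$ of quotients $\gamma_i/\gamma_j$.

\begin{lem}\label{lem:good}
There is a constant $C$ such that, for all $a\geq1$ and all $\p\notin S$,
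\[
\log N(\p)\int_Ue_\p(ak)\,dk\leq C+C\sum_{(\delta,\delta')\in\Delta}\min\{\ord_\p(\delta^{aw}-1),\ord_\p(\delta'^{\,aw}-1)\}\log N(\p).
\]
\end{lem}

\begin{proof}
Let $p$ be the residue characteristic of $\p$ and set $q=N(\p)$. Then $p\geq2t$ and $K_\p/\Q_p$ is unramified. We write
\[
\gamma_i^a=\omega_i\exp(L_i),\qquad\omega_i\in\mu_{q-1}\subseteq K_\p,\quad L_i\in p\OO_\p.
\]
The $L_i$ are pairwise distinct by non-degeneracy, and
\[
u_\p(ak)=\sum_{i=1}^tc_i\omega_i^k\exp(k_pL_i)\qquad(k\in U).
\]
Since $U$ contains $\Z_p^\ast$, it is the product of $\Z_p^\ast$ and a subgroup of $\prod_{p'\neq p}\Z_{p'}^\ast$. The numbers $\omega_i^k$ depend only on the second component of $k$. We integrate over the first component by means of Lemma \ref{lem:expsum} with $b_i=c_i\omega_i^k$. If $\lambda(k)$ and $h(k)$ denote the integers defined there, we obtain
\begin{equation}\label{eq:afterlemma}
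\int_Ue_\p(ak)\,dk\leq\int_U\big(\lambda(k)+th(k)(\lambda(k)+1)\big)\,dk+\frac{tp}{(p-1)^2}.
\end{equation}

We first bound the mean of $\lambda(k)$. Let $K'=K(\mu_{q-1})\subseteq K_\p$. Each $k\in U$ defines an automorphism $\tau_k\in\Gal(K'/K)$ that raises the elements of $\mu_{q-1}$ to the $k$-th power, and $k\mapsto\tau_k$ is a surjective homomorphism. For $I\subseteq\{1,\dots,t\}$, set $y_I=\sum_{i\in I}c_i\omega_i\in\OO_{K'}$. Then $\sum_{i\in I}c_i\omega_i^k=\tau_k(y_I)$. In particular, the set of vanishing subsums does not depend on $k$, and so $h(k)=h$ is constant.

All complex conjugates of $y_I$ have absolute value at most $C_0=\max_\sigma\sum_i|\sigma(c_i)|$. If $y_I\neq0$, it follows that
\[
\log q\int_U\ord_p(\tau_k(y_I))\,dk=\frac{\ord_\p(N_{K'/K}(y_I))\log q}{[K':K]}\leq\frac{\log|N_{K'/\Q}(y_I)|}{[K':K]}\leq[K:\Q]\log C_0.
\]
Summing over these $I$, we find that $\log q\int_U\lambda(k)\,dk\leq C_1:=2^t[K:\Q]\log C_0$. As $1\leq\log q\leq[K:\Q]\log p$, inequality \eqref{eq:afterlemma} now gives
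\begin{equation}\label{eq:withh}
\log q\int_Ue_\p(ak)\,dk\leq C_1+th(C_1+\log q)+\frac{tp\log q}{(p-1)^2}\leq C(1+h\log q),
\end{equation}
where $C$ is independent of $a$ and $\p$.

It remains to bound $h$, and we may assume that $h\geq1$. Then $y_I=0$ for every class $I$ of the relation $L_i\equiv L_j \bmod p^h$. We partition each class into minimal non-empty subsets $J$ with $y_J=0$, which we call blocks. If $i$ and $j$ lie in the same block, then $(\omega_i/\omega_j)^w=1$ by Theorem \ref{thm:mann}, and hence
\begin{equation}\label{eq:block}
(\gamma_i/\gamma_j)^{aw}=\exp(w(L_i-L_j))\equiv1 \mod p^h.
\end{equation}

Let $\Lambda\subseteq\Z^r$ be generated by the differences $\mathbf m_i-\mathbf m_j$ with $i$ and $j$ in the same block. We claim that $\Lambda$ has rank at least $2$. Otherwise, $\Lambda\subseteq\Z\mathbf m$ for a primitive $\mathbf m\in\Z^r$. Let $\xi\in\mu_{q-1}^r$ be congruent to $\alpha^a$ modulo $p$, so that $\omega_i/\omega_j=\xi^{\mathbf m_i-\mathbf m_j}$. If a point $x$ of the torus satisfies $x^{\mathbf m}=\xi^{\mathbf m}$, then for every block $J$ and every $j\in J$ we have
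\[
\sum_{i\in J}c_ix^{\mathbf m_i}=x^{\mathbf m_j}\sum_{i\in J}c_i\xi^{\mathbf m_i-\mathbf m_j}=x^{\mathbf m_j}\omega_j^{-1}y_J=0.
\]
Summing over the blocks gives $F(x)=0$. So $F$ has the cyclotomic factor $X^{\mathbf m}-\xi^{\mathbf m}$, which is excluded. This proves the claim.

Thus two of the quotients $\gamma_i/\gamma_j=\alpha^{\mathbf m_i-\mathbf m_j}$ in \eqref{eq:block} form a pair $(\delta,\delta')\in\Delta$, and
\[
h\leq\min\{\ord_\p(\delta^{aw}-1),\ord_\p(\delta'^{\,aw}-1)\}.
\]
Together with \eqref{eq:withh}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
We sum the bounds of Lemmas \ref{lem:bad} and \ref{lem:good} over $\p\in\Sigma_a$ and apply Theorem \ref{thm:gcd} to each pair in $\Delta$. This yields
\[
\int_UE_a(k)\,dk\leq O(\log(2a))+C|\Sigma_a|+o(a)=o(a).
\]
Since $E_a\geq0$, the open set $\Omega_a=\{k\in U;\ E_a(k)<\kappa a/2\}$ has measure $1-o(1)$. If $a$ is large, then by \eqref{eq:size} every $k\in\Omega_a$ satisfies the hypothesis of Proposition \ref{prop:congruence}. So $\Omega_a$ is covered by sets $U\cap(k+Q\Zhat)$ such that $\mathcal{L}_a$ contains all but finitely many $\ell\in\mathcal{L}$ with $\ell\equiv k \bmod Q$. Any compact subset of $\Omega_a$ is covered by finitely many of these sets. By equidistribution, the lower density of $\mathcal{L}_a$ in $\mathcal{L}$ is therefore at least the measure of $\Omega_a$.
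\end{proof}

\section{The support problem for sequences of Lucas type}\label{sec:support}

We keep the notation of Subsection \ref{subsec:rec} and fix a residue class $n_0 \bmod M$, with $n_0\geq1$. We say that a pair $(F,G)\in\mathcal{A}^2$ has the support property if the sequences $F(n,\alpha^n)$ and $G(n,\alpha^n)$ have it when $n$ is restricted to this class.

The support property is preserved when $K$ or $S$ is enlarged. We will always take $K$ and $S$ so large that $M$ and the $\alpha_i$ are $S$-units and that the finitely many elements of $\mathcal{A}$ under consideration have $S$-integral coefficients. In particular, if $(F,G)$ has the support property, then so does $(F_1,G_1)$ for every divisor $F_1$ of $F$ and every multiple $G_1$ of $G$.

\begin{lem}\label{lem:free}
Suppose that $(F,G)$ has the support property. Then, for all $\p\notin S$, all $x\in\Z$, and all $n\equiv n_0 \bmod M$,
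\[
\p\mid F(x,\alpha^n)\quad\Longrightarrow\quad\p\mid G(x,\alpha^n).
\]
\end{lem}

\begin{proof}
The residue characteristic $p$ of $\p$ is coprime to $M(N(\p)-1)$. So there are arbitrarily large $n'$ with $n'\equiv x \bmod p$ and $n'\equiv n \bmod M(N(\p)-1)$. For these, $(n',\alpha^{n'})\equiv(x,\alpha^n) \bmod \p$.
\end{proof}

Two kinds of irreducible factors can be handled by classical means, with no assumption on $G$.

\begin{prop}\label{prop:easy}
Suppose that $(F,G)$ has the support property and that $F$ is irreducible. If $\deg_TF>0$ or if $F$ is cyclotomic, then $F$ divides $G$.
\end{prop}

\begin{proof}
Suppose first that $\deg_TF>0$ and that $F\nmid G$. By Gauss's lemma, there are $A,B\in\mathcal{A}$ such that $H=AF+BG$ is non-zero and does not involve $T$. Choose $n\equiv n_0 \bmod M$ such that neither $H$ nor the leading coefficient of $F$ with respect to $T$ vanishes at $\alpha^n$. The polynomial $F(T,\alpha^n)$ is not constant, so infinitely many primes divide one of its values at the integers. By Lemma \ref{lem:free}, all but finitely many of these primes divide $H(\alpha^n)\neq0$. This is a contradiction.

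Suppose next that $F=X^{\mathbf m}-\zeta$ is cyclotomic. Let $x\in\Z$ and let $\xi$ be a torsion point with $\xi^{\mathbf m}=\zeta$. By Lemmas \ref{lem:kummer} and \ref{lem:free}, infinitely many primes of a suitable number field divide $G(x,\xi)$, so $G(x,\xi)=0$. These points $(x,\xi)$ are Zariski dense in the zero locus of $F$. Hence $F$ divides $G$.
\end{proof}

We can now prove Theorem \ref{thm:support intro}.

\begin{thm}\label{thm:support}
Let $u$ and $v$ be linear recurrences, at least one of which is of Lucas type. Then $(u,v)$ has the support property if and only if $u$ divides a power of $v$ in $\mathcal{R}$.
\end{thm}

\begin{proof}
The condition is sufficient because the terms of any linear recurrence are $S$-integers for a suitable $S$. Conversely, suppose that $(u,v)$ has the support property. Let $z$ be a sequence of the form \eqref{eq:lucas} that is divisible by $u$ or by $v$. We choose a common normal form for $u$, $v$, $z$, the cofactor in this divisibility, and the sequences $\beta_j^n$. Fix a class $n_0 \bmod M$ and let $F,G,H\in\mathcal{A}$ represent $u,v,z$ on this class. Then
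\[
H=P(T)\prod_{j=1}^s(\zeta_jX^{\mathbf b_j}-1)
\]
with roots of unity $\zeta_j$ and non-zero $\mathbf b_j\in\Z^r$.

We will show that $F\neq0$ and that every irreducible factor of $F$ either involves $T$ or is cyclotomic. By Proposition \ref{prop:easy}, each of these factors then divides $G$, so that $F$ divides a power of $G$. As there are only finitely many residue classes, the theorem will follow.

\textbf{Case 1:} $u$ divides $z$. Then $F$ divides $H$, and the assertion follows from the shape of $H$.

\textbf{Case 2:} $v$ divides $z$. Then $(F,H)$ has the support property. Since $z_n\neq0$ for all large $n$, we have $F\neq0$. Suppose that $F$ has an irreducible factor $F_1$ that does not involve $T$ and is not cyclotomic. As $F_1$ is not a unit, it has at least two terms.

Fix $x\in\Z$ with $P(x)\neq0$. We enlarge $K$ so that it is Galois over $\Q$ and contains $\mu_M$, the $\beta_j$, and the coefficients of $F_1$ and $P$. We enlarge $S$ so that $P(x)$ and the $\beta_j$ are $S$-units. Lemma \ref{lem:free}, applied to $(F_1,H)$, shows that for $\p\notin S$ and $n\equiv n_0 \bmod M$,
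\begin{equation}\label{eq:implication}
\p\mid F_1(\alpha^n)\quad\Longrightarrow\quad\beta_j^n\equiv1 \bmod \p\ \text{ for some }j.
\end{equation}

Let $\Sigma_a$ consist of $S$ and of the primes that divide one of the non-zero numbers $\beta_j^a-1$. These numbers have height $O(a)$, so $\sum_{\p\in\Sigma_a}\log N(\p)=O(a)$. At most $[K:\Q]$ primes of $K$ lie above each rational prime, and hence $|\Sigma_a|=O(a/\log a)$ as $a\to\infty$.

We apply Theorem \ref{thm:primes} to $F_1$, with a large $a\equiv n_0 \bmod M$. It yields a prime $\ell>M$ that splits completely in $K$ and a prime $\p\notin\Sigma_a$ such that
\[
\p\mid F_1(\alpha^{a\ell})\qquad\text{and}\qquad N(\p)\not\equiv1 \bmod \ell.
\]
Since $\mu_M\subseteq K$, we have $\ell\equiv1 \bmod M$ and so $a\ell\equiv n_0 \bmod M$. By \eqref{eq:implication}, there is $j$ with $\beta_j^{a\ell}\equiv1 \bmod \p$. But $\beta_j^a\not\equiv1 \bmod \p$, because $\p\notin\Sigma_a$. So $\beta_j^a$ has order $\ell$ modulo $\p$, and $\ell$ divides $N(\p)-1$. This contradiction completes the proof.
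\end{proof}

\begin{rmk}
The conclusion of Theorem \ref{thm:support} holds more generally if the ideal $u\mathcal{R}+v\mathcal{R}$ contains a sequence $z$ of Lucas type. Indeed, the support property for $(u,v)$ implies the one for $(u,z)$. So $u$ divides a power of $z$ and is itself of Lucas type, and the theorem applies to $(u,v)$.
\end{rmk}

\section{Divisibility sequences without multiplicities}

We finally prove Theorem \ref{thm:div intro}. The point is to construct a sequence of Lucas type whose terms are divisible by all prime factors of the terms of $u$.

\begin{thm}\label{thm:div}
Let $u$ be a linear recurrence with only finitely many zero terms and let $d\geq2$ be an integer. If the pair $\big((u_n)_n,(u_{dn})_n\big)$ has the support property, then $u$ is of Lucas type. Moreover, $u$ divides a power of $(u_{dn})_n$ in $\mathcal{R}$.
\end{thm}

The hypothesis on the zeroes cannot be dropped: for $d=2$, a recurrence that vanishes at all even $n$ has the support property whatever its odd terms are.

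\begin{proof}
Choose a normal form $u_n=F_j(n,\alpha^n)$ for $n\equiv j \bmod M$, where $j\in\Z/M\Z$. By hypothesis, all $F_j$ are non-zero. Fix $j$ and let $\mathfrak{a}_j\subseteq\mathcal{A}$ be the ideal generated by the elements
\begin{equation}\label{eq:generators}
F_{d^ij}\big(d^iT,X_1^{d^i},\dots,X_r^{d^i}\big)\qquad(i\geq0).
\end{equation}
We fix an embedding $\Qbar\hookrightarrow\C$ and denote the zero locus of $\mathfrak{a}_j$ in $\C\times(\C^\ast)^r$ by $Y_j$.

Let $(x,y)\in Y_j$. Some class $j'$ equals $d^ij$ for infinitely many $i$, so the sequence $n\mapsto F_{j'}(nx,y^n)$ has infinitely many zeroes. If $x\neq0$ and the coordinates of $y$ are multiplicatively independent, then this sequence is a non-zero non-degenerate recurrence, which contradicts the Skolem--Mahler--Lech theorem. Hence $Y_j$ is contained in the union of the countably many hypersurfaces $T=0$ and $X^{\mathbf m}=1$ with $\mathbf m\in\Z^r\setminus\{0\}$.

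An irreducible complex variety is not a countable union of proper closed subvarieties. So each irreducible component of $Y_j$ lies in one of these hypersurfaces, and some finite product
\[
H_j=T\prod_{\mathbf m}(X^{\mathbf m}-1)\qquad(\mathbf m\neq0)
\]
vanishes on $Y_j$. By the Nullstellensatz, a power of $H_j$ is an $\mathcal{A}$-linear combination of finitely many of the elements \eqref{eq:generators}. We enlarge $K$ and $S$ so that the $\alpha_i$ are $S$-units and these $M$ identities have $S$-integral coefficients.

Let $n\equiv j \bmod M$ be large and let $\p\notin S$ divide $u_n$. By the support property, $\p$ divides $u_{d^in}$ for all $i\geq0$. These numbers are the values of \eqref{eq:generators} at $(n,\alpha^n)$, so $\p$ divides $H_j(n,\alpha^n)$. Thus $(u,z)$ has the support property, where
\[
z_n=\prod_{j\in\Z/M\Z}H_j(n,\alpha^n).
\]
The sequence $z$ and all its powers are of the form \eqref{eq:lucas}. By Theorem \ref{thm:support}, $u$ divides a power of $z$ and is therefore of Lucas type. A second application of Theorem \ref{thm:support} gives the last assertion.
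\end{proof}

\end{document}
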